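\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\irn}{\int_{\RN}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Born--Infeld type problems without convexity]{Born--Infeld type problems without convexity:\\ radial solutions with any number of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

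\begin{abstract}
We consider the problem
\[
-\dv\big(a(|\n u|^2)\n u\big)=g(u)\ \text{ in }\RN,\quad N\ge2,\qquad u(x)\to0\ \text{ as }|x|\to+\infty,
\]
where $a$ is continuous on $(0,1)$ and unbounded above near $1$. We remove the convexity assumption from the existence theorem of Mederski and Pomponio: the operator need not be elliptic, and $a$ may change sign. The nonlinearity is continuous, need not be odd, and is subject only to a one-sided condition on its primitive $G$ near $0$. If $G$ takes positive values on both half-lines, then for every $k\ge0$ we find two radial solutions with finite energy which change sign exactly $k$ times. For elliptic operators, including the Born--Infeld one, this condition is also necessary for the existence of a sign-changing solution, radial or not.
\end{abstract}
\maketitle

\section{Introduction}

In the electromagnetic theory of Born and Infeld \cite{BI} the strength of the field has an upper bound, and as a result a point charge carries a finite amount of energy. In the electrostatic regime the place of the Laplacian is taken by
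\[
\Qc(u)=-\dv\left(\frac{\n u}{\sqrt{1-|\n u|^2}}\right),
\]
which is also, up to a constant factor, the mean curvature of a spacelike graph in Lorentz--Minkowski space \cite{BS}.

For the equation $\Qc(u)=|u|^{p-2}u$ in $\RN$, with $p>2^*=\frac{2N}{N-2}$, Bonheure, De Coster and Derlet \cite{BDD} found a positive solution and infinitely many radial solutions with finite energy. Azzollini \cite{A1,A2} studied radial solutions of $\Qc(u)=g(u)$ by shooting. Mederski and Pomponio \cite{MP} then treated the general problem
\begin{equation}\label{eq}
\begin{cases}
-\dv\big(a(|\n u|^2)\n u\big)=g(u) & \text{in }\RN,\\
u(x)\to0 & \text{as }|x|\to+\infty,
\end{cases}
\end{equation}
under hypotheses modelled on those of Berestycki and Lions \cite{BL}. Write $A(s)=\int_0^sa$ and $G(s)=\int_0^sg$. The main theorem of \cite{MP} provides one nontrivial radial solution with finite energy, for $N\ge3$, in the following setting. The function $a$ is positive and continuous on $[0,1)$, is of class $\cC^1$ on $(0,1)$, tends to $+\infty$ at $1$, and $sa(s)$ is strictly convex. The function $g$ is continuous and odd, and $G$ is positive somewhere. As $s\to0^+$, either $g(s)$ is comparable with $-s^{\gamma-1}$ for a suitable $\gamma$, or $g(s)/s^{\gamma-1}$ is bounded and has upper limit $0$ for some $\gamma>2^*$. In the second case a growth condition at infinity is added when $\gamma\le N$.

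For the operator $\Qc$ this was improved by Byeon, Ikoma, Malchiodi and Mari \cite{BIMM}. They assume that $N\ge3$, that $G(\xi)>0$ for some $\xi>0$, and that
\begin{equation}\label{BIMMcond}
-\infty<\liminf_{s\to0}\frac{g(s)}{|s|^{p-2}s}\le\limsup_{s\to0}\frac{g(s)}{|s|^{p-2}s}=-m,
\end{equation}
where either $m>0$ and $2\le p\le2^*$, or $m=0$ and $p=2^*$. They obtain a positive radial solution and, for odd $g$, infinitely many radial solutions, as well as nonradial ones in suitable dimensions. Least energy solutions were found by Bieganowski, Ikoma and Mederski \cite{BIM} under monotonicity assumptions on $g$. For solutions with prescribed nodal properties in a ball, see \cite{BG,BCZ}.

In all these works the Lagrangian is convex in the gradient. Our purpose is to show that existence for \eqref{eq} does not depend on convexity, and at the same time to prescribe the number of nodes. Put
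\[
\phi(t):=a(t^2)t\quad(0<|t|<1),\qquad\phi(0):=0 .
\]
Throughout the paper $N\ge2$. On the operator we assume:
\begin{itemize}
\item[(a0)] $a:(0,1)\to\R$ is continuous, $\phi(t)\to0$ as $t\to0$, and either $a\ge0$ or $a\le0$ near $0$;
\item[(a1)] $\limsup_{s\to1^-}a(s)=+\infty$.
\end{itemize}
On the nonlinearity we use the following conditions:
\begin{itemize}
\item[(g0)] $g:\R\to\R$ is continuous and $g(0)=0$;
\item[(g1)] $G\le0$ near $0$, and $G$ vanishes identically on no interval of the form $(0,\delta)$ or $(-\delta,0)$;
\item[(g2$_+$)] $G(\xi_+)>0$ for some $\xi_+>0$;
\item[(g2$_-$)] $G(\xi_-)>0$ for some $\xi_-<0$.
\end{itemize}
We refer to (g1) as the \emph{positive mass case}. In the \emph{zero mass case} $G$ may be positive near $0$, to an extent which depends on the operator. Let
\[
\psi(t):=\max_{[0,t]}\phi,\qquad\Psi(t):=\int_0^t\psi,\qquad
\cH(t):=\bigg(\int_0^t\Big(\frac{\tau}{\Psi(\tau)}\Big)^{\frac1{N-1}}d\tau\bigg)^{\frac{N-1}N}.
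\]
When $\cH$ is finite, $\Psi_N:=\Psi\circ\cH^{-1}$ is defined near $0$; it is Cianchi's optimal Sobolev conjugate of $\Psi$ \cite{C}. The alternative to (g1) is
\begin{itemize}
\item[(g1$'$)] $\cH$ is finite and $\displaystyle\limsup_{s\to0}\frac{G(s)}{\Psi_N(\lambda|s|)}\le0$ for every $\lambda>0$.
\end{itemize}
If $\phi(t)\ge ct^{p-1}$ for small $t>0$, with $c>0$ and $1<p<N$, then $\cH(t)\le Ct^{1-p/N}$ and $\Psi_N(s)\ge c's^{p^*}$ near $0$, where $p^*=\frac{Np}{N-p}$. In this case (g1$'$) follows from
\begin{equation}\label{power}
\limsup_{s\to0}\frac{G(s)}{|s|^{p^*}}\le0 .
\end{equation}
For $N\ge 3$ and the operators of \cite{MP} one can take $p=2$.

By a \emph{solution} of \eqref{eq} we mean a Lipschitz function $u$, with $|\n u|_\infty<1$, which tends to $0$ at infinity and satisfies the equation in the sense of distributions. It has \emph{finite energy} if
\[
\irn|A(|\n u|^2)|\,dx,\quad\irn|a(|\n u|^2)|\,|\n u|^2\,dx,\quad\irn|G(u)|\,dx<+\infty .
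\]
We can now state the existence theorem.

\begin{Th}\label{main}
Let $N\ge2$. Assume {\rm(a0)}, {\rm(a1)}, {\rm(g0)}, and either {\rm(g1)} or {\rm(g1$'$)}.
\begin{enumerate}[label={\rm(\roman*)}]
\item If {\rm(g2$_+$)} holds, then \eqref{eq} has a nontrivial, nonnegative, radially nonincreasing solution with finite energy.
\item If {\rm(g2$_+$)} and {\rm(g2$_-$)} hold, then for every integer $k\ge0$ problem \eqref{eq} has radial solutions $u_k^+$ and $u_k^-$ with finite energy, such that $\pm u_k^\pm(0)>0$ and $u_k^\pm$ changes sign exactly $k$ times as a function of $|x|$. Moreover
\[
\irn a(|\n u_k^\pm|^2)|\n u_k^\pm|^2\,dx\to+\infty\qquad\text{as }k\to+\infty .
\]
\end{enumerate}
\end{Th}

This contains the main theorem of \cite{MP}. Consider for instance the operators
\[
a(s)=\beta(1-s)^{-1/2}-\gamma(1+s)^{-1/2},\qquad\beta>0,\ \gamma\ge0,
\]
discussed there, which combine the Lorentzian and the Euclidean mean curvature. The positivity of $a$ required in \cite{MP} forces $\beta>\gamma$. Theorem \ref{main} applies also when $\beta=\gamma$, where the equation degenerates, and when $\beta<\gamma$, where it changes type. It applies even to $a(s)=(1-s)^{-1/2}\cos\frac{s}{1-s}$. For the operator $\Qc$, it replaces the two-sided condition \eqref{BIMMcond} on $g$ by the one-sided condition \eqref{power} on $G$, it yields multiplicity without oddness, it prescribes the number of nodes, and under (g1) it includes $N=2$. Regularity and positivity are discussed in Remark \ref{rem}.

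The second result shows how far the hypotheses are forced by the problem. No symmetry of the solutions is assumed in it.

\begin{Th}\label{sharp}
Let $N\ge2$ and assume {\rm(a0)} and {\rm(g0)}.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $\phi$ be strictly increasing and let {\rm(a1)} hold. If a solution of \eqref{eq} is positive somewhere, then {\rm(g2$_+$)} holds. If it is negative somewhere, then {\rm(g2$_-$)} holds.
\item If $a\ge0$ and {\rm(a1)} fails, then \eqref{eq} has no nontrivial solution for $g(s)=\lambda(s^3-s)$ with $\lambda$ large.
\item Let $1<p<N$, and let $\phi(t)/t^{p-1}$ be positive and strictly increasing on $(0,1)$. If $g(s)=\lambda|s|^{q-2}s$ with $\lambda>0$ and $1<q\le p^*$, then \eqref{eq} has no nontrivial solution with finite energy.
\end{enumerate}
\end{Th}

Thus, for strictly increasing $\phi$, and in particular for all the operators of \cite{MP}, both parts of Theorem \ref{main} are equivalences. For $\Qc$, the necessity of (g2$_+$) was expected in \cite{BIMM}, and part (iii) with $q\ge2$ is proved there. Part (iii) shows that $0$ cannot be replaced by any positive number in \eqref{power}. We do not claim that (g1) or (g1$'$) is necessary for each individual $g$, nor that (g2$_\pm$) is necessary when $\phi$ is not monotone.

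As in \cite{BDD,MP}, we begin by modifying the operator. Here we approximate the monotone envelope $\psi$, and we discretize the radial problem in a large ball. Nodal solutions are found on the boundary of the domain of attraction of $0$ for a gradient flow which does not create sign changes; this idea comes from the parabolic approach of \cite{CMT,WW}. The radius of the ball is an additional, penalized, variable. This variant of the auxiliary functional of \cite{J,HIT}, also used in \cite{MP}, gives a uniform energy bound.

The limit of the approximate solutions solves the equation with $\psi$ in place of $\phi$, and the main point is that its gradient avoids the set where $\phi\ne\psi$. For nonconvex radial problems such a property is classically derived from minimality, see \cite{CP}, but our solutions are saddle points. We derive it from a bound on the Morse index of the approximate solutions, by means of test functions of the form $u'\zeta$, familiar from the study of stable solutions \cite{CC}.

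Section \ref{seff} contains the approximation scheme and the finite dimensional tools, and in Section \ref{seapp} the approximating problems are solved. Theorem \ref{main} is proved in Section \ref{sepos} under (g1) and in Section \ref{sezero} under (g1$'$). Section \ref{sesharp} contains the proof of Theorem \ref{sharp}.

As for notation, radial functions are identified with their profiles on $[0,+\infty)$. We write $|S|$ for the Lebesgue measure of $S\subset\R$, and $s^\pm=\max\{\pm s,0\}$. The letter $C$ denotes positive constants which do not depend on the index of the sequence under consideration.

\section{Functional framework}\label{seff}

Up to the end of Section \ref{sezero} we assume (a0), (a1), (g0), (g2$_+$) and (g2$_-$), we fix $k\ge0$, and we look for $u_k^+$. This is enough. Indeed, $u_k^-$ is obtained by considering $-g(-s)$. Part (i) of Theorem \ref{main} follows by taking $k=0$ and the odd extension of $g|_{[0,+\infty)}$, since $u_0^+$ will be nonincreasing.

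Extend $\psi$ as an odd function. It is continuous and nondecreasing, and it maps $(-1,1)$ onto $\R$. Let $\Omega$ be the open set of points near which $\psi$ is constant, and let $t_0:=\max\{t\ge0:\psi(t)=0\}$. If $t>0$ and $\phi(t)<\psi(t)$, then $t\in\Omega$. Since $t_0\notin\Omega$, we have
\begin{equation}\label{contact}
\phi=\psi\ \text{ outside }\Omega,\qquad\phi(\pm t_0)=0 .
\end{equation}
For $n\ge2$ we put $\eps_n:=n^{-N-2}$.

\begin{Lem}\label{lemphi}
There are odd polynomials $\phi_n$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\phi_n'>0$ on $\R$, and $\phi_n(t)\ge nt^N$ for $t\ge1$;
\item $|\phi_n-\psi|\le\eps_n$ on $[-1+\frac1n,1-\frac1n]$;
\item $\phi_n'\to0$ locally uniformly in $\Omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Sigma$ be the interval in (ii). Mollify $\psi$ with an even nonnegative kernel of radius less than $1/n$, so small that the resulting function $f$ satisfies $|f-\psi|\le\eps_n/2$ on $\Sigma$. Then $f'$ is even and nonnegative. Choose an even polynomial $q$ and an even integer $j\ge N$ such that $|q^2-f'|\le\eps_n/6$ and $n(j+1)t^j\le\eps_n/6$ on $\Sigma$. Define $\phi_n$ by $\phi_n(0)=0$ and $\phi_n'=q^2+\eps_n/6+n(j+1)t^j$. Then (i) holds and $|\phi_n'-f'|\le\eps_n/2$ on $\Sigma$, which gives (ii). On a compact subset of $\Omega$ we have $f'=0$ for large $n$, and (iii) follows.
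\end{proof}

To approximate $g$, let $\tau_n(s):=(|s|-\frac1n)^+\sgn s$. The function $g(\tau_n(s))/s$ is continuous, so there is a polynomial $q_n$ with $-\frac2n\le q_n(s)-g(\tau_n(s))/s\le-\frac1n$ on $[-n,n]$. Put $g_n(s):=sq_n(s)$, and let $\Phi_n$ and $G_n$ be the primitives of $\phi_n$ and $g_n$ vanishing at $0$. Then $g_n\to g$ locally uniformly, $g_n'(0)<0$, and
\begin{equation}\label{Gn}
G_n(s)\le G(\tau_n(s))-\frac{s^2}{2n}\qquad\text{for }|s|\le n .
\end{equation}
For a Lipschitz function $v$ with compact support in $[0,+\infty)$ we set
\[
I_n(v):=\int_0^{+\infty}r^{N-1}\big(\Phi_n(v')-G_n(v)\big)\,dr .
\]

We turn to sign changes of vectors, which are counted after deleting zero entries. Let $d>k$. Denote by $Z^+$ the set of $u\in\R^d$ for which $\{1,\dots,d\}$ can be divided into $k+1$ consecutive, possibly empty, blocks on which $u\ge0$, $u\le0$, $u\ge0$, and so on. Put $Z^-:=-Z^+$ and $Z:=Z^+\cup Z^-$. These sets are closed. The set $Z$ consists of the vectors with at most $k$ sign changes, and $Z\setminus Z^-$ consists of the vectors with exactly $k$ sign changes whose first nonzero entry is positive. Given real numbers $x_1<\dots<x_d$, define for $y\in\R^{k+1}$ and $u\in\R^d$
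\[
P_y(x):=\sum_{j=0}^ky_jx^j,\qquad\mu(u):=\Big(\sum_{i=1}^du_ix_i^j\Big)_{j=0}^k,\qquad\text{so that }\ y\cdot\mu(u)=\sum_{i=1}^du_iP_y(x_i).
\]
The first part of the next lemma is a classical property of tridiagonal systems, cf.\ \cite{Sm}.

\begin{Lem}\label{lemsign}
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $\mathsf M(t)$ be a continuous tridiagonal matrix with nonnegative off-diagonal entries. Then $Z^+$ and $Z^-$ are positively invariant for $\dot u=\mathsf M(t)u$.
\item If $y\ne0$ and $\sgn u_i=\sgn P_y(x_i)$ for all $i$, then $y\cdot\mu(u)>0$ and $u$ is an interior point of $Z$.
\item If $u\in Z\setminus\{0\}$, then $\mu(u)\ne0$. If in addition $\mu(u)$ is a positive multiple of $\mathbf e:=(0,\dots,0,(-1)^k)$, then $u\notin Z^-$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Apply Euler's scheme, treating one entry of $\mathsf M$ at a time. The solution operator is thus a limit of compositions of maps of two kinds: multiplication of one coordinate by a positive number, and $u_i\mapsto u_i+cu_j$ with $c\ge0$ and $|i-j|=1$. The first kind clearly preserves $Z^\pm$. After a map of the second kind, the new entry satisfies the sign condition of the block of $i$ or that of the block of $j$. In the latter case we move $i$ to the block of $j$.

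(ii) The inequality holds because $P_y$ has at most $k<d$ zeros. If $u$ were a limit of vectors outside $Z$, there would be $k+2$ points $z_0<\dots<z_{k+1}$ among the $x_i$ such that the numbers $(-1)^lP_y(z_l)$ are all nonnegative or all nonpositive. The divided difference $\sum_lP_y(z_l)/\prod_{j\ne l}(z_l-z_j)$ vanishes, and its terms have one sign. So $P_y$ would have $k+2$ zeros.

(iii) Let $u$ have $l\le k$ sign changes, and let $\varsigma$ be the sign of its first nonzero entry. Choose points $z_1,\dots,z_l$, different from the $x_i$, at the places where the sign changes, and put $P(x)=\varsigma\prod_j(z_j-x)$. Then $\sum_iu_iP(x_i)>0$, so $\mu(u)\ne0$. If $\mu(u)=\lambda\mathbf e$ with $\lambda>0$, this sum equals $0$ when $l<k$ and $\lambda\varsigma$ when $l=k$. Hence $l=k$ and $\varsigma=1$.
\end{proof}

Finally, we recall two facts about the flow $\dot z=-\n J(z)$ of a real analytic function $J$ on $\R^m$.
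\begin{itemize}
\item[(F1)] A forward orbit which has a limit point converges to a critical point. This is a theorem of {\L}ojasiewicz, see \cite[Theorem 2.2]{AMA}.
\item[(F2)] If the Hessian at a critical point has $j$ negative eigenvalues, then there are a neighbourhood of that point and a $\cC^1$ submanifold of codimension $j$ which contains every point whose forward orbit stays in the neighbourhood. This is the centre-stable manifold theorem, see \cite[Theorem III.7]{Sh}.
\end{itemize}

\section{The approximating problem}\label{seapp}

In this section neither (g1) nor (g1$'$) is needed. We solve
\begin{equation}\label{eqn}
-\big(r^{N-1}\phi_n(u_n')\big)'=r^{N-1}g_n(u_n)\ \text{ in }(0,R_n),\qquad u_n'(0)=0,\quad u_n(R_n)=0 .
\end{equation}
Solutions are extended by zero beyond $R_n$, and we write $w_n:=\phi_n(u_n')$ and $K_n:=w_nu_n'\ge0$. The equation is equivalent to
\begin{equation}\label{intn}
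w_n(r)=-r^{1-N}\int_0^rs^{N-1}g_n(u_n)\,ds .
\end{equation}
Since $\phi_n^{-1}$ and $g_n$ are smooth, the initial value problem has at most one solution. By \eqref{intn}, this is true also at $r=0$.

\begin{Prop}\label{prapp}
There is $M=M(k)>0$ with the following property. For all large $n$ there are $R_n\in[e^{-M}n,e^Mn]$ and a solution $u_n\in\cC^2([0,R_n])$ of \eqref{eqn} such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $u_n(0)>0$, and $u_n$ has exactly $k$ zeros in $(0,R_n)$, all simple;
\item $\int_0^{R_n}r^{N-1}K_n\,dr\le M$ and $|I_n(u_n)|\le M$;
\item the quadratic form
\[
Q_n(\eta):=\int_0^{R_n}r^{N-1}\big(\phi_n'(u_n')\eta'^2-g_n'(u_n)\eta^2\big)\,dr
\]
is not negative definite on any $(k+2)$-dimensional space of Lipschitz functions with compact support in $(0,R_n)$.
\end{enumerate}
\end{Prop}

\begin{proof}
{\sc Step 1}: \emph{a family of test functions.} Let $\Theta:\R\to(\xi_-,\xi_+)$ be a smooth increasing bijection with $\Theta(0)=0$, and put $\chi_y(x):=\Theta\big((1-x)^+P_y(x)\big)$. If $|y|\to+\infty$ and $y/|y|$ converges, then $\chi_y(x)$ tends to $\xi_+$ or to $\xi_-$ for all but finitely many $x\in(0,1)$. By dominated convergence there is $L>0$ such that $\int_0^1x^{N-1}G(\chi_y)\,dx>0$ for $|y|=L$. Now fix $\Lambda$ so large that $|\chi_y'|\le\Lambda/2$ for $|y|\le L$, and that
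\[
\iota(y):=\Lambda^N\int_0^1x^{N-1}\big(\Psi(|\chi_y'|/\Lambda)-G(\chi_y)\big)\,dx
\]
is negative for $|y|=L$. Put $c:=1+\max_{|y|\le L}\iota(y)\ge1$ and $M:=Nc+1$. For large $n$ we have $n>\Lambda$ and
\begin{equation}\label{family}
I_n(\chi_y(\cdot/\Lambda))<c\ \text{ for }|y|\le L,\qquad I_n(\chi_y(\cdot/\Lambda))<0\ \text{ for }|y|=L .
\end{equation}
Such an $n$ is fixed for the rest of the proof.

\smallskip
{\sc Step 2}: \emph{the discrete functional.} Let $m$ be a large integer. For $z=(\sigma,u)\in\R\times\R^{m-1}$ put
\[
h:=\frac{ne^\sigma}m,\qquad r_i:=ih,\qquad u_0:=u_1,\qquad u_m:=0,\qquad p_i:=\frac{u_{i+1}-u_i}h,
\]
and, with $\Pi(\sigma):=\sqrt{1+\sigma^2}-1$, define
\[
J(z):=\sum_{i=1}^{m-1}hr_i^{N-1}\big(\Phi_n(p_i)-G_n(u_i)\big)+\Pi(\sigma),\qquad
\cK(z):=\sum_{i=1}^{m-1}hr_i^{N-1}\phi_n(p_i)p_i .
\]
The function $J$ is real analytic, and differentiation gives
\begin{align}
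-\partial_{u_i}J&=r_i^{N-1}\phi_n(p_i)-r_{i-1}^{N-1}\phi_n(p_{i-1})+hr_i^{N-1}g_n(u_i),\label{du}\\
\cK+N\Pi(\sigma)&=NJ+\Pi'(\sigma)-\partial_\sigma J.\label{dsigma}
\end{align}
Since $\phi_n(t)/t$ is a positive polynomial and $g_n(s)/s$ is a polynomial, \eqref{du} can be written as $-\n_uJ=\mathsf M(z)u$. Here $\mathsf M(z)$ is continuous and tridiagonal, with positive entries next to the diagonal. Hence, along the flow $\dot z=-\n J(z)$, each of the conditions $u\in Z^+$, $u\in Z^-$ and $u\ne0$ is preserved.

Because $\phi_n'(0)>0>g_n'(0)$, the origin is a nondegenerate local minimum of $J$. Its domain of attraction $\cA$ is open, $J\ge0$ on $\overline\cA$, and $\partial\cA$ is positively invariant. An orbit in $\overline\cA$ satisfies $\int|\dot z|^2\,dt\le J(z(0))$. So it exists for all $t\ge0$, and $\n J(z(t_j))\to0$ for some $t_j\to+\infty$. By \eqref{dsigma}, $\sigma$ and $\cK$ are bounded along this sequence, and then so are the $p_i$ and the $u_i$. By (F1), the orbit converges to a critical point.

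\smallskip
{\sc Step 3}: \emph{the initial data.} We use Lemma \ref{lemsign} with $d=m-1$ and $x_i=in/(m\Lambda)$. For $\eps>0$ let
\[
\Gamma(y):=\Big(0,\big(\Theta\big([(1-x_i)^++\eps]P_y(x_i)\big)\big)_{i=1}^{m-1}\Big).
\]
For $\eps=0$, the sums $J(\Gamma(y))$ converge to $I_n(\chi_y(\cdot/\Lambda))$ as $m\to+\infty$, uniformly for $|y|\le L$. We take $m$ large and then $\eps>0$ small, so that $J\circ\Gamma$ satisfies the inequalities in \eqref{family}. As $\Gamma(0)=0$, there is $L_0\in(0,L)$ with $\Gamma(y)\in\cA$ for $|y|\le L_0$. By compactness and Lemma \ref{lemsign}(ii), for every small $v\in\R^m$ the map $\Gamma_v:=\Gamma+v$ has the following properties:
\begin{itemize}
\item $J(\Gamma_v(y))<c$ for $|y|\le L$, and $J(\Gamma_v(y))<0$ for $|y|=L$;
\item $\Gamma_v(y)\in\cA$ for $|y|\le L_0$;
\item for $L_0\le|y|\le L$, the $u$-component of $\Gamma_v(y)$ belongs to $Z$ and satisfies $y\cdot\mu(u)>0$.
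\end{itemize}

We choose $v$ generically, in the spirit of \cite{LSJR}. Let $X$ be the set of points whose orbit converges to a critical point at which the Hessian has at least $k+2$ negative eigenvalues. Countably many of the neighbourhoods in (F2) cover all such critical points. Pulling back the corresponding submanifolds by the flow at integer times, we cover $X$ by countably many $\cC^1$ submanifolds of dimension at most $m-k-2$. Since $y$ varies in $\R^{k+1}$, the set $\{z-\Gamma(y):z\in X,\ |y|\le L\}$ has measure zero in $\R^m$. We fix a small $v$ outside this set. Then $\Gamma_v(y)\notin X$ for all $|y|\le L$.

\smallskip
{\sc Step 4}: \emph{a critical point with $k$ sign changes.} The set $D:=\{|y|<L:\Gamma_v(y)\in\cA\}$ is an open neighbourhood of $0$. For $y\in\partial D$ we have $L_0<|y|<L$ and $\Gamma_v(y)\in\partial\cA$. For $y\in\overline D$, let $u(t;y)$ be the $u$-component of the orbit starting at $\Gamma_v(y)$, and put $f_t(y):=\mu(u(t;y))$.

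On $\partial D$ we have $y\cdot f_0(y)>0$, and $f_t\ne0$ by Lemma \ref{lemsign}(iii). Hence $\deg(f_t,D,0)=1$ for all $t\ge0$, and so $f_t(\partial D)$ meets the ray $\{\lambda\mathbf e:\lambda>0\}$. By Lemma \ref{lemsign}(iii), for every integer $j\ge1$ there is $y^j\in\partial D$ with $u(j;y^j)\notin Z^-$. By invariance, $u(t;y^j)\notin Z^-$ for all $t\le j$.

Let $y^*$ be a limit point of $\{y^j\}$. Then $u(t;y^*)$ belongs to the closed set $Z\setminus\operatorname{int}Z^-$ for all $t\ge0$. The orbit of $\Gamma_v(y^*)$ converges to a critical point $z=(\sigma,u)\in\partial\cA$ with $u\in Z\setminus\operatorname{int}Z^-$. We have $u\ne0$, because the only critical point with $u=0$ is the origin.

The three-term recurrence $\mathsf M(z)u=0$ shows that $u_1\ne0$, that $u_{m-1}\ne0$, and that $u_{i-1}u_{i+1}<0$ whenever $u_i=0$ and $1<i<m-1$. So the number of sign changes and the sign of the first entry are constant near $u$. Therefore $u\notin Z^-$, that is, $u$ has exactly $k$ sign changes and $u_1>0$. By Step 3, the Hessian of $J$ at $z$ has at most $k+1$ negative eigenvalues. Moreover $0\le J(z)<c$, and \eqref{dsigma} gives $\cK+N\Pi(\sigma)\le M$. In particular
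\begin{equation}\label{discbounds}
\cK(z)\le M,\qquad|\sigma|\le M,\qquad|J(z)-\Pi(\sigma)|\le M .
\end{equation}

\smallskip
{\sc Step 5}: \emph{the limit $m\to+\infty$.} In this step $C$ may depend on $n$. By Lemma \ref{lemphi}(i) and H\"older's inequality,
\[
\max_i|u_i|\le\sum_ih|p_i|\le mh+\cK^{\frac1{N+1}}\Big(\sum_{i=1}^{m-1}hr_i^{-\frac{N-1}N}\Big)^{\frac N{N+1}}\le C .
\]
By \eqref{du},
\begin{equation}\label{discint}
r_i^{N-1}\phi_n(p_i)=-\sum_{j=1}^ihr_j^{N-1}g_n(u_j).
\end{equation}
Thus $|\phi_n(p_i)|\le Cr_i$ and
\[
|\phi_n(p_i)-\phi_n(p_{i-1})|\le h|g_n(u_i)|+\frac{N-1}i|\phi_n(p_{i-1})|\le Ch .
\]
It follows that $|p_i|\le C$ and $|p_i-p_{i-1}|\le Ch$. Along a subsequence, $mh\to R_n\in[e^{-M}n,e^Mn]$, and the piecewise affine interpolants, rescaled to $[0,R_n]$, converge uniformly together with their derivatives to a $\cC^1$ function. We call this function $u_n$. By \eqref{discint} it satisfies \eqref{intn}, so it is a $\cC^2$ solution of \eqref{eqn}.

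Multiplying \eqref{du} by $u_i$ and summing, we get $\sum_ihr_i^{N-1}g_n(u_i)u_i=\cK>0$. Since $sg_n(s)\le0$ near $0$, the number $\max_i|u_i|$ stays away from zero, and the limit is nontrivial. By uniqueness, $u_n(0)\ne0$ and all zeros of $u_n$ in $(0,R_n]$ are simple. The convergence then gives (i), and \eqref{discbounds} gives (ii).

If (iii) failed, by density $Q_n$ would be negative definite on a $(k+2)$-dimensional subspace of $\cC_c^\infty(0,R_n)$. Sampling these functions at the mesh points, we would find for large $m$ a $(k+2)$-dimensional space on which the Hessian of $J$ at $z$ is negative definite. This contradicts Step 4.
\end{proof}

We now describe the shape of $u_n$. Put $H_n(t):=t\phi_n(t)-\Phi_n(t)$, so that $0\le H_n(t)\le t\phi_n(t)$, and $E_n:=H_n(u_n')+G_n(u_n)$. Since $u_n'(R_n)\ne0$, we have
\begin{equation}\label{energy}
E_n'=-\frac{N-1}rK_n,\qquad E_n\ge E_n(R_n)>0\quad\text{on }(0,R_n].
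\end{equation}
At a critical point $\alpha$ of $u_n$ we have $g_n(u_n(\alpha))\ne0$ by uniqueness, hence $u_n''(\alpha)\ne0$. In particular $E_n$ is strictly decreasing, and for $r\in(\alpha,R_n]$ we get $G_n(u_n(r))\le E_n(r)<E_n(\alpha)=G_n(u_n(\alpha))$. So $u_n$ never returns to the value $u_n(\alpha)$. As $u_n(R_n)=0$, the point $\alpha$ must be a strict local maximum of $|u_n|$.

Consequently $u_n$ has exactly one critical point in each nodal interval. We denote these points by $0=\alpha_{n,0}<\dots<\alpha_{n,k}$. A \emph{descent} of $u_n$ is an interval $[\alpha,\beta]$, where $\alpha$ is one of these points and $\beta$ is the next zero of $u_n$. On a descent $|u_n|$ is decreasing, and
\begin{equation}\label{top}
G_n(u_n(\alpha))=E_n(\alpha)>0 .
\end{equation}
We call $\int_\alpha^\beta r^{N-1}K_n\,dr$ the \emph{energy} of the descent.

\section{The positive mass case}\label{sepos}

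In this section we assume (g1). The next lemma prevents the loss of nodes as $n\to+\infty$.

\begin{Lem}\label{lemkey}
For all $M',\delta>0$ there are $\delta_0(M')>0$ and $\rho(M',\delta)>0$, independent of $k$, such that for large $n$ every descent $[\alpha,\beta]$ of $u_n$ with energy at most $M'$ satisfies
\begin{enumerate}[label={\rm(\roman*)}]
\item $|u_n(\alpha)|\ge\delta_0(M')$;
\item if $r\in[\alpha,\beta]$ and $|u_n(r)|\ge\delta$, then $r\le\rho(M',\delta)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $\delta_0\le1$ with $G\le0$ on $[-\delta_0,\delta_0]$. By \eqref{Gn}, $G_n\le0$ there, and (i) follows from \eqref{top}.

By (g1) there are $\eta\in(0,1)$ and two intervals of length $\eta$, one in $(0,\delta)$ and one in $(-\delta,0)$, on which $G_n\le-\eta$ for large $n$. Where $u_n$ takes values in these intervals, \eqref{energy} gives $K_n\ge H_n(u_n')\ge\eta$. Hence $K_n\ge\eta|u_n'|$ there; for $|u_n'|\ge1$ this follows from Lemma \ref{lemphi}(i). If $|u_n(r)|\ge\delta$, then $u_n$ crosses one of the two intervals on $[r,\beta]$. So $M'\ge\eta^2r^{N-1}$, which proves (ii).
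\end{proof}

\begin{Prop}\label{prlim}
There is $\theta\in(0,1)$ such that $|u_n'|\le1-\theta$ for large $n$. A subsequence of $\{u_n\}$ converges uniformly to a Lipschitz function $u$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $u(0)>0$, $u(r)\to0$ as $r\to+\infty$, and $u$ changes sign exactly $k$ times. If $k=0$, then $u$ is nonincreasing.
\item $\psi(u')=w$ almost everywhere, where
\begin{equation}\label{w}
w(r):=-r^{1-N}\int_0^rs^{N-1}g(u)\,ds .
\end{equation}
Moreover $K_n\rightharpoonup wu'$ weakly$^*$ in $L^\infty(0,R)$ for every $R>0$.
\item $\int_0^{+\infty}r^{N-1}wu'\,dr\le M$ and $\int_0^{+\infty}r^{N-1}|G(u)|\,dr\le4M$.
\item $E_n$ converges pointwise to a locally Lipschitz function $E\ge0$. We have $E'=-\frac{N-1}rwu'$ and $E=wu'-\Psi(|u'|)+G(u)$ almost everywhere, and $E=G(u)$ wherever $w=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
All descents have energy at most $M$. A point of $[0,R_n]$ either lies in a descent or is followed by some $\alpha_{n,j}$ at which $|u_n|$ is larger. So Lemma \ref{lemkey}(ii) gives, for each $\delta>0$ and large $n$,
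\begin{equation}\label{decay}
|u_n(r)|<\delta\qquad\text{for }r>\rho(M,\delta).
\end{equation}
With $\rho_1=\rho(M,1)$, Lemma \ref{lemphi}(i) and H\"older's inequality yield
\[
|u_n|_\infty\le1+\int_0^{\rho_1}|u_n'|\,dr\le1+\rho_1+M^{\frac1{N+1}}\Big(\int_0^{\rho_1}r^{-\frac{N-1}N}dr\Big)^{\frac N{N+1}}\le C .
\]
By the convexity of $\Phi_n$ and by \eqref{energy},
\[
\tfrac12|w_n|-\Phi_n(\tfrac12)\le H_n(u_n')\le G_n(u_n(0))-G_n(u_n)\le C .
\]
So $|w_n|\le C_1$ for some constant $C_1$. By (a1) we can choose $\theta$ with $\psi(1-\theta)>C_1$, and then $|u_n'|\le1-\theta$ for large $n$. In view of \eqref{decay}, a subsequence converges uniformly to a function $u$ vanishing at infinity, and $u_n'\rightharpoonup u'$ weakly$^*$ in $L^\infty$.

By Lemma \ref{lemkey}, we have $(-1)^ju_n(\alpha_{n,j})\ge\delta_0(M)$, and the points $\alpha_{n,j}$ stay bounded. Hence $u(0)>0$ and $u$ changes sign at least $k$ times. A pointwise limit cannot have more than $k$ sign changes. If $k=0$, every $u_n$ is nonincreasing. This proves (i).

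By \eqref{intn}, $w_n\to w$ locally uniformly. Since $\phi_n\to\psi$ uniformly on $[-1+\theta,1-\theta]$, every limit point of $\{u_n'(r)\}$ lies in the closed interval $\psi^{-1}(w(r))$. The weak limit satisfies $\liminf u_n'\le u'\le\limsup u_n'$ almost everywhere, so $u'(r)$ lies in the same interval for almost every $r$. This proves (ii) and the first bound in (iii).

By \eqref{energy} we have $G_n(u_n)^-\le K_n$, and also $\Phi_n(u_n')\le K_n$. Therefore
\[
\int_0^{R_n}r^{N-1}|G_n(u_n)|\,dr=\int_0^{R_n}r^{N-1}\big(\Phi_n(u_n')+2G_n(u_n)^-\big)\,dr-I_n(u_n)\le4M,
\]
and Fatou's lemma gives the second bound.

Finally, $H_n(t)\to t\psi(t)-\Psi(|t|)$ locally uniformly in $(-1,1)$. This limit is constant on each interval $\psi^{-1}(w(r))$ and vanishes on $\psi^{-1}(0)$. Hence $E_n$ converges pointwise, and (iv) follows by passing to the limit in the integrated form of \eqref{energy}.
\end{proof}

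So far $u$ solves the equation with $\psi$ in place of $\phi$. We now use the bound on the Morse index. Let $O$ be the interior of the set $\{r>0:w(r)=0\}$.

\begin{Lem}\label{lemavoid}
The set $S:=\{r\in(0,+\infty)\setminus O:u'(r)\in\Omega\}$ has measure zero.
\end{Lem}

\begin{proof}
Differentiating the equation $w_n'+\frac{N-1}rw_n+g_n(u_n)=0$, we get
\[
\big(r^{N-1}\phi_n'(u_n')u_n''\big)'=(N-1)r^{N-3}w_n-r^{N-1}g_n'(u_n)u_n' .
\]
Let $\zeta$ be Lipschitz with compact support in $(0,R_n)$. Multiplying by $u_n'\zeta^2$ and integrating by parts, we find an expression in which $g_n'$ no longer appears:
\begin{equation}\label{stab}
Q_n(u_n'\zeta)=\int_0^{R_n}r^{N-1}\phi_n'(u_n')\,u_n'^2\zeta'^2\,dr-(N-1)\int_0^{R_n}r^{N-3}K_n\zeta^2\,dr .
\end{equation}

For a compact interval $\Sigma\subset(0,+\infty)$ put $\nu_n(\Sigma):=\int_\Sigma dr/\phi_n'(u_n')$. We claim that
\begin{equation}\label{nu}
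|S\cap\Sigma|>0\quad\Longrightarrow\quad\nu_n(\Sigma)\to+\infty .
\end{equation}
Suppose that $\nu_n(\Sigma)$ is bounded along a subsequence. By the equation, $|w_n'|\le C$ on $\Sigma$, so $\int_\Sigma|u_n''|\,dr\le C\nu_n(\Sigma)$ is bounded too. By Helly's theorem, $u_n'\to u'$ almost everywhere in $\Sigma$ along a further subsequence. Then Lemma \ref{lemphi}(iii) gives $\phi_n'(u_n')\to0$ almost everywhere in $S\cap\Sigma$, and Fatou's lemma contradicts the boundedness of $\nu_n(\Sigma)$. This proves \eqref{nu}.

Assume now that $|S|>0$. Then there are $3(k+2)$ consecutive compact intervals in $(0,+\infty)$, each of which meets $S$ in a set of positive measure. Group them into $k+2$ consecutive triples. Given a triple $\Sigma_1,\Sigma_2,\Sigma_3$, let $\zeta_n$ be the Lipschitz function which vanishes outside their union, equals $1$ on $\Sigma_2$, and satisfies
\[
\zeta_n'=\frac1{\nu_n(\Sigma_1)\phi_n'(u_n')}\ \text{ on }\Sigma_1,\qquad
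\zeta_n'=-\frac1{\nu_n(\Sigma_3)\phi_n'(u_n')}\ \text{ on }\Sigma_3 .
\]
By \eqref{stab}, \eqref{nu} and Proposition \ref{prlim},
\[
Q_n(u_n'\zeta_n)\le\frac C{\nu_n(\Sigma_1)}+\frac C{\nu_n(\Sigma_3)}-(N-1)\int_{\Sigma_2}r^{N-3}K_n\,dr\longrightarrow-(N-1)\int_{\Sigma_2}r^{N-3}wu'\,dr .
\]
The function $w$ does not vanish identically on $\Sigma_2$, because the interior of $\Sigma_2$ is not contained in $O$. Since $wu'>0$ almost everywhere on $\{w\ne0\}$, the limit is negative. For large $n$ we thus have $k+2$ functions, supported in intervals with disjoint interiors, on each of which $Q_n$ is negative. This contradicts Proposition \ref{prapp}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} under {\rm(g1)}]
By Lemma \ref{lemavoid} and \eqref{contact}, we have
\begin{equation}\label{true}
\phi(u')=w
\end{equation}
almost everywhere outside $O$. On $O$ we have $g(u)=0$ and $|u'|\le t_0$. We distinguish two cases.

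Suppose first that $t_0=0$. Then \eqref{true} holds on $O$ as well. By (a0), $a\ge0$ near $0$, and hence $|A(t^2)|\le C\Psi(t)\le Ct\psi(t)$ on $[0,1-\theta]$. So the energy of $u$ is finite by Proposition \ref{prlim}(iii).

Suppose next that $t_0>0$. If $E(r_0)=0$ for some $r_0$, then Proposition \ref{prlim}(iv) gives $E=0$, $w=0$ and $G(u)=0$ on $[r_0,+\infty)$. Since $u$ tends to $0$, condition (g1) then forces $u=0$ on $[r_0,+\infty)$. Such an $r_0$ does exist. Otherwise $E>0\ge G(u)$ for large $r$, so $w$ would have no zeros there. Then $u'$ would have a fixed sign with $|u'|\ge t_0$, which is impossible. Thus $u$ has compact support.

On each component of $O$ the function $E=G(u)$ is constant. If the constant is $0$, then $u=0$ there and \eqref{true} holds. Otherwise the component is a bounded interval $(r_1,r_2)$, and $u$ has no zeros in $[r_1,r_2]$. On every such interval we replace $u$ by the function which goes from $u(r_1)$ to $u(r_2)$ with slope $t_0$ or $-t_0$ and then stays constant. This is possible because $|u'|\le t_0$ there.

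The new values belong to $u([r_1,r_2])$, on which $g=0$. So $g(u)$, $w$, $wu'$ and the sign of $u$ do not change. Since $t_0<1-\theta$, the Lipschitz bound is preserved, and so is the monotonicity when $k=0$. Outside $O$ the derivative is unchanged almost everywhere. By \eqref{contact}, the new function, still denoted by $u$, satisfies \eqref{true} almost everywhere in $(0,+\infty)$. Its energy is finite because its support is compact.

In both cases $a(|\n u|^2)\n u=w(|x|)x/|x|$ almost everywhere. By \eqref{w}, the right-hand side is a $\cC^1$ vector field on $\RN$ with divergence $-g(u)$. Hence $u_k^+:=u$ solves \eqref{eq}.

It remains to let $k\to+\infty$. Suppose that $k\ge1$ and $\int_0^{+\infty}r^{N-1}wu'\,dr<M'$. The first $k$ descents of $u_n$ lie in $[0,\alpha_{n,k}]$, and $\alpha_{n,k}$ is bounded in $n$. By Proposition \ref{prlim}(ii), each of them has energy at most $M'$ for large $n$. Put $\delta':=\delta_0(M')$. Lemma \ref{lemkey} gives $(-1)^ju_n(\alpha_{n,j})\ge\delta'$ and $\alpha_{n,j}\le\rho(M',\delta')$ for $j\le k-1$. Since $|u_n'|\le1$, we obtain $2(k-1)\delta'\le\rho(M',\delta')$. For a given $M'$ this can hold only for finitely many $k$.
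\end{proof}

\section{The zero mass case}\label{sezero}

We now assume (g1$'$). Then $t_0=0$. When $t_0=0$, condition (g1) enters Section \ref{sepos} only through Lemma \ref{lemkey}. It is therefore enough to prove that lemma under (g1$'$).

Let $B(t):=\int_0^t\psi(\min\{\tau,\frac12\})\,d\tau$ for $t\ge0$. This function is convex, positive for $t>0$, and equal to $\Psi$ on $[0,\frac12]$. In this section $\cH$ is computed with $B$ in place of $\Psi$. It is then an increasing bijection of $[0,+\infty)$, and $B_N:=B\circ\cH^{-1}$ coincides with $\Psi_N$ near $0$. For large $n$, Lemma \ref{lemphi} gives $\phi_n\ge B'-\eps_n$ on $[0,1]$ and $\phi_n\ge B'$ on $[1,+\infty)$. Hence
\begin{equation}\label{PhiB}
\Phi_n(t)\ge B(|t|)-\eps_n\qquad\text{for all }t\in\R .
\end{equation}

The next lemma is the radial case of Cianchi's Sobolev inequality \cite{C}. We include a short proof, based on Maz'ya's truncation method.

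\begin{Lem}\label{lemsob}
Let $v$ be a nonincreasing Lipschitz function with compact support in $[0,+\infty)$, and let $T>0$ satisfy $\int_0^{+\infty}s^{N-1}B(|v'|)\,ds\le T$. Then
\[
\sup_{r>0}\,r^NB_N\Big(\frac{v(r)}{3T^{1/N}}\Big)\le T,\qquad
\int_0^{+\infty}s^{N-1}B_N\Big(\frac{v}{12T^{1/N}}\Big)\,ds\le\frac TN .
\]
\end{Lem}

\begin{proof}
Let $0<r<r'\le+\infty$, and let $e>0$ satisfy $\int_r^{r'}s^{N-1}B(|v'|)\,ds\le e$. Let $\ell(\tau)$ and $V(\tau)$ be the measures of the set $\{s\in(r,r'):|v'(s)|>\tau\}$ with respect to $ds$ and $s^{N-1}ds$. Then
\[
V\ge\frac{\ell^N}N,\qquad V\ge r^{N-1}\ell,\qquad\int_0^{+\infty}\frac{B(\tau)}\tau V(\tau)\,d\tau\le\int_0^{+\infty}B'(\tau)V(\tau)\,d\tau\le e .
\]
Choose $b$ with $B(b)=e/r^N$. H\"older's inequality gives $\int_0^b\ell\,d\tau\le(Ne)^{1/N}\cH(b)$. Since $B(\tau)/\tau$ is nondecreasing, we have $\cH(b)\ge bB(b)^{-1/N}$ and
\[
\int_b^{+\infty}\ell\,d\tau\le\frac{b\,e}{B(b)r^{N-1}}=br\le e^{1/N}\cH(b).
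\]
So $v(r)-v(r')=\int_0^{+\infty}\ell\,d\tau\le3e^{1/N}\cH(b)$, that is,
\begin{equation}\label{weak}
r^NB_N\Big(\frac{v(r)-v(r')}{3e^{1/N}}\Big)\le e .
\end{equation}
The choice $r'=+\infty$, $e=T$ gives the first inequality.

For $j\in\mathbb Z$ with $2^j\le v(0)$, let $r_j$ be the largest point where $v=2^j$, and let $e_j:=\int_{r_j}^{r_{j-1}}s^{N-1}B(|v'|)\,ds$. The set $\{2^j\le v<2^{j+1}\}$ is contained in $[0,r_j]$. By \eqref{weak} and $0<e_j\le T$, its contribution to the integral in the second inequality is at most
\[
\frac{r_j^N}NB_N\Big(\frac{2^{j-1}}{3T^{1/N}}\Big)\le\frac{e_j}N .
\]
It remains to sum over $j$.
\end{proof}

For the Laplacian, the dilations of a solution form a path on which the action is largest at the solution, see \cite{JT}. For our operators we use radial translations instead.

\begin{Lem}\label{lemshift}
Let $[\alpha,\beta]$ be a descent of $u_n$. For $\tau\ge0$, let $v_\tau(r)$ be equal to $u_n(\alpha)$ for $r\le\alpha+\tau$, to $u_n(r-\tau)$ for $\alpha+\tau\le r\le\beta+\tau$, and to $0$ for $r\ge\beta+\tau$. Then
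\[
I_n(v_\tau)\le\frac1N\int_\alpha^\beta r^{N-1}K_n\,dr .
\]
\end{Lem}

\begin{proof}
We have $\Phi_n(u_n')-G_n(u_n)=K_n-E_n$. Using \eqref{top}, and then integrating by parts with \eqref{energy}, we get
\begin{align*}
I_n(v_\tau)&=-\frac{(\alpha+\tau)^N}NE_n(\alpha)+\int_\alpha^\beta(r+\tau)^{N-1}(K_n-E_n)\,dr\\
&=-\frac{(\beta+\tau)^N}NE_n(\beta)+\int_\alpha^\beta\Big[\Big(1+\frac\tau r\Big)^{N-1}-\frac{N-1}N\Big(1+\frac\tau r\Big)^N\Big]r^{N-1}K_n\,dr .
\end{align*}
Now $E_n(\beta)>0$, and $x^{N-1}-\frac{N-1}Nx^N\le\frac1N$ for all $x\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} under {\rm(g1$'$)}]
We prove the statement of Lemma \ref{lemkey}. Let $[\alpha,\beta]$ be a descent with energy at most $M'$. We suppose that $u_n(\alpha)>0$; the other case is symmetric. Since $\eps_nR_n^N\to0$, inequality \eqref{PhiB} gives, for large $n$,
\[
\int_0^{+\infty}r^{N-1}B(|v_0'|)\,dr\le M'+\eps_nR_n^N\le M'+1 .
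\]
So part (ii) follows from the first inequality of Lemma \ref{lemsob}, applied to $v_0$.

For part (i), put $T:=2M'+2$. By (g1$'$) there is $\delta_0\in(0,1)$, depending only on $M'$, such that
\[
G(s)\le B_N\Big(\frac{|s|}{12T^{1/N}}\Big)\qquad\text{for }|s|\le\delta_0 .
\]
Suppose that $u_n(\alpha)<\delta_0$. By \eqref{Gn} and \eqref{top} we have $u_n(\alpha)>1/n$, so $z_\tau:=(v_\tau-\frac1n)^+$ is not identically zero. The integral $\int_0^{+\infty}r^{N-1}B(|z_\tau'|)\,dr$ is continuous in $\tau$, is at most $M'+1$ for $\tau=0$, and tends to $+\infty$ with $\tau$. Choose $\tau$ for which it equals $T$.

By \eqref{Gn}, \eqref{PhiB} and $\eps_n\le1/(2n^3)$, we have
\[
\Phi_n(v_\tau')-G_n(v_\tau)\ge B(|z_\tau'|)-G(z_\tau)
\]
where $v_\tau>1/n$. The same holds almost everywhere on $\{v_\tau\le1/n\}$, because there the left-hand side is nonnegative and the right-hand side vanishes. Lemmas \ref{lemshift} and \ref{lemsob} now give
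\[
\frac{M'}N\ge I_n(v_\tau)\ge T-\int_0^{+\infty}r^{N-1}G(z_\tau)\,dr\ge T-\frac TN\ge M'+1,
\]
a contradiction. This proves (i), and the theorem follows as in Section \ref{sepos}.
\end{proof}

\begin{Rem}\label{rem}
If $\phi$ is strictly increasing, then $u'=\phi^{-1}(w)$ and our solutions are of class $\cC^1$. If moreover $\phi\in\cC^1$ and $\phi'>0$, as for $\Qc$, they are of class $\cC^2$.

In general the solutions may have compact support. This does not happen if $a$ has a finite positive limit at $0$ and $G(s)\ge-Cs^2$ near $0$. Indeed, in that case $\psi(t)\le Ct$ and $t^2\le C(t\psi(t)-\Psi(t))$ on $[0,1-\theta]$. By Proposition \ref{prlim}(iv), $u'^2\le C(E+u^2)$, and so $|(E+u^2)'|\le C(1+\frac1r)(E+u^2)$. By Gronwall's lemma $E+u^2$ never vanishes. In particular, the solution in Theorem \ref{main}(i) is then strictly positive.
\end{Rem}

\section{Sharpness of the assumptions}\label{sesharp}

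Lipschitz functions with compact support are admissible test functions for \eqref{eq}. We write $\Phi(t):=\frac12A(t^2)$, so that $\Phi'=\phi$.

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(i)}]
By symmetry it is enough to prove the first assertion. Suppose that $G\le0$ on $[0,+\infty)$ and that a solution $u$ is positive somewhere. The function $U(r):=\max_{|x|=r}u(x)$ is Lipschitz with constant less than $1$, and it tends to $0$ at infinity. Note that $\phi$ is a homeomorphism of $(-1,1)$ onto $\R$.

\smallskip
{\sc Step 1}: \emph{the function
\[
Y(r):=r^{N-1}\phi(U'(r))+\int_0^rs^{N-1}g(U)\,ds
\]
is nondecreasing on the set where $U'$ exists.} Otherwise there are $0<r_1<r_2$, $\eps>0$ and $c\in\R$ with $Y(r_1)+\eps r_1^N/N>c>Y(r_2)+\eps r_2^N/N$. Let $V\in\cC^1([r_1,r_2])$ satisfy
\[
r^{N-1}\phi(V')=c-\int_0^rs^{N-1}\big(g(U)+\eps\big)\,ds .
\]
Then $(U-V)'(r_1)>0>(U-V)'(r_2)$, so $\kappa:=\max_{[r_1,r_2]}(U-V)$ is not attained at the endpoints. For small $\eta>0$, the function $\zeta:=(u-V-\kappa+\eta)^+$ is nontrivial and has compact support in the annulus $\{r_1<|x|<r_2\}$. On its support $U-\eta\le u\le U$, and hence $g(u)<g(U)+\eps$ if $\eta$ is small. By the monotonicity of the operator,
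\[
0\le\int\big(a(|\n u|^2)\n u-a(|\n V|^2)\n V\big)\cdot\n\zeta\,dx=\int\big(g(u)-g(U)-\eps\big)\zeta\,dx<0,
\]
which is absurd.

\smallskip
{\sc Step 2}: \emph{an energy inequality.} By Step 1, $W:=\phi(U')$ has a right continuous representative of locally bounded variation, with upward jumps only, and
\[
dW\ge-\Big(\frac{N-1}rW+g(U)\Big)\,dr .
\]
Moreover $Y\ge Y(0^+)=0$, so $W\ge-Cr$. It follows that the set $\{W<0\}$ is open, and that $W(\alpha^+)=0$ for each of its components $(\alpha,\beta)$.

Let $\Phi^*(t):=\int_0^t\phi^{-1}\ge0$; this function is decreasing on $(-\infty,0]$. The chain rule for functions of bounded variation gives, on $(\alpha,\beta)$,
\[
d\big(\Phi^*(W)+G(U)\big)\le-\frac{N-1}rWU'\,dr .
\]
So $\Phi^*(W)+G(U)$ decreases strictly from the value $G(U(\alpha))$. With the convention $U(+\infty)=0$, we obtain
\begin{equation}\label{drop}
G(s)<G(U(\alpha))\qquad\text{for }U(\beta)\le s<U(\alpha).
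\end{equation}

\smallskip
{\sc Step 3}: \emph{conclusion.} For $0<s<\max U$, let $r(s)$ be the largest point where $U=s$. The Lipschitz function $U$ maps null sets, and the set $\{U'=0\}$, to null sets. Hence $W(r(s))<0$ for almost every $s$. Fix such a level $s_0$, and let $(\alpha,\beta)$ be the component containing $r(s_0)$. By \eqref{drop}, $G<0$ on $[U(\beta),s_0]$. Therefore $U(\beta)>0$ and $\beta<+\infty$. The number $s_1:=\max_{[\beta,+\infty)}U$ belongs to $[U(\beta),s_0]$, so $G(s_1)<0$.

For almost every $s\in(0,s_1)$, the point $r(s)$ lies in a component of $\{W<0\}$ to the right of $\beta$. By \eqref{drop}, $G(s)<G(s')$ for some $s'\in(s,s_1]$. However, for every $c\in(G(s_1),0)$, this fails at the largest $s\in(0,s_1)$ with $G(s)=c$. These points do not form a null set, since the $\cC^1$ function $G$ maps them onto an interval. We have reached a contradiction.
\end{proof}

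\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)}]
Here $0\le\phi\le C_0$ on $[0,1)$ for some $C_0$. Let $u$ be a nontrivial solution. Since $g$ is odd, we may assume that $\max u>0$. Testing with $(u-\eps)^+$ for small $\eps>0$, we get $\int g(u)(u-\eps)^+\,dx\ge0$, and so $\max u>1$. Hence $u(x_0)=\frac12$ at some point $x_0$. For $|x-x_0|\le\frac14$ we have $\frac14\le u\le\frac34$, and so $g(u)\le-\lambda/5$. Testing with $(\frac14-|x-x_0|)^+$, we obtain $\lambda\le C(N)C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(iii)}]
The function $\Phi$ is convex, and $p\Phi(t)<t\phi(t)$ on $(0,1)$. Let $u\ne0$ be a solution with finite energy. Put $I(u):=\irn(\Phi(|\n u|)-G(u))\,dx$ and $K:=\irn a(|\n u|^2)|\n u|^2\,dx>0$.

For $X\in\cC_c^\infty(\RN,\RN)$ and small $|\tau|$, let $u_\tau(x):=u(x+\tau X(x))$. Then $|\n u_\tau|_\infty<1$, and $u_\tau-u=O(\tau)$ has compact support. Convexity and the equation give
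\[
I(u_\tau)-I(u)\ge\irn\big(g(u)(u_\tau-u)-G(u_\tau)+G(u)\big)\,dx=o(\tau).
\]
A change of variables shows that $\tau\mapsto I(u_\tau)$ is differentiable at $0$. Its derivative must vanish, that is,
\[
\irn a(|\n u|^2)\,\n u\cdot(DX\,\n u)\,dx=\irn\big(\Phi(|\n u|)-G(u)\big)\dv X\,dx .
\]
Take $X=\chi(x/R)x$, where $\chi$ is a cut-off function equal to $1$ near $0$, and let $R\to+\infty$. We get the Poho\v{z}aev identity $K=NI(u)$. Testing the equation with $(|u|-\eps)^+\sgn u$ and letting $\eps\to0$, we also get $K=q\irn G(u)\,dx$. Therefore
\[
\Big(\frac1N+\frac1q\Big)K=\irn\Phi(|\n u|)\,dx<\frac Kp,
\]
which means that $q>p^*$.
\end{proof}

\end{document}
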